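\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\snc}{\mathrm{snc}}
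\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Orbifold compactifications of character varieties]{Orbifold log Calabi--Yau compactifications of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the singularities at infinity of $\QQ$-factorial dlt log Calabi--Yau compactifications of character varieties, for every connected reductive group. In particular, every generic character variety is compactified by a smooth proper Deligne--Mumford stack with simple normal crossing anticanonical boundary, on which the Goldman form is log symplectic. The orbifold structure cannot be removed. In genus at least two, the twisted $GL(n,\CC)$ character varieties with $n\geq 2$, and the twisted $SL(n,\CC)$ character varieties with $n$ composite, are smooth but have no normal crossing log Calabi--Yau compactification. The main tool is a general local structure theorem for singular log symplectic pairs.
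\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The character varieties of a surface are non-abelian analogues of the torus $(\CC^\star)^{2g}$. A torus has smooth toric compactifications, whose boundary is an anticanonical divisor with normal crossings. Mirror symmetry and the geometric $P=W$ conjecture both lead one to ask how much of this picture survives for a non-abelian group.

The anticanonical property survives. Arg\"uz and Bousseau \cite{AB} proved that $SL(2,\CC)$ character varieties have log canonical log Calabi--Yau compactifications, which in the closed and generic cases can be taken to be divisorial log terminal (dlt). Su \cite{Su} then treated generic character varieties of all reductive groups. These results leave smoothness open. The dlt models come from the Minimal Model Program, and a dlt pair is required to be smooth only at the generic points of its strata.

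In this paper, we show that the Goldman symplectic form controls the remaining points. Up to finite abelian quotients, a $\QQ$-factorial dlt log Calabi--Yau compactification has no singularities other than those of the character variety itself. Smooth character varieties therefore have smooth orbifold log Calabi--Yau compactifications. We also show that this is the best possible general statement, since for the classical twisted character varieties the orbifold points are unavoidable.

We fix notation in \S\ref{sec_intro_char}--\ref{sec_intro_log} and state the results in \S\ref{sec_intro_main}.

\subsection{Closed, generic and twisted character varieties}
\label{sec_intro_char}

Let $G$ be a connected complex reductive group, let $g\geq 0$ and $r\geq 1$, and let $C_1,\dots,C_r\subset G$ be semisimple conjugacy classes. Write $[A,B]=ABA^{-1}B^{-1}$, and give
\[
R:=\Big\{(A_j,B_j,M_i)\in G^{2g}\times C_1\times\dots\times C_r \;\Big|\; \prod_{j=1}^g[A_j,B_j]\prod_{i=1}^r M_i=1\Big\}
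\]
its reduced structure. By a \emph{character variety} we mean a connected component $X$ of $R/\!/G$ in one of the following two cases.
\begin{itemize}
\item[(a)] \emph{(Closed case)} We have $g\geq 2$, $r=1$ and $C_1=\{1\}$.
\item[(b)] \emph{(Generic case)} No tuple in $R$ lies in a proper parabolic subgroup of $G$.
\end{itemize}
For $G=GL(n,\CC)$, we always take genericity in the numerical sense of \cite[Definition 2.1.1]{HLRV1}: we have $\prod_i\det C_i=1$, and for $0<n'<n$, no choice of $n'$ eigenvalues from each $C_i$ has total product $1$. This condition implies (b), and $X$ is then smooth. The basic example is $r=1$ and $C_1=\{\zeta I\}$, with $\zeta$ a primitive $n$-th root of unity. It defines the \emph{twisted} character varieties of $GL(n,\CC)$ and of $SL(n,\CC)$, which are both smooth.

In all cases, the smooth locus $X_\reg$ carries the Goldman symplectic form $\omega$, recalled in \S\ref{sec_goldman}.

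\subsection{Log symplectic compactifications}
\label{sec_intro_log}

A \emph{pair} $(Y,D)$ consists of a normal complex variety and a reduced divisor on it. We denote by $Y^\snc$ the open set where $Y$ is smooth and $D$ has simple normal crossings (snc). Its complement has codimension at least two. A log canonical pair is \emph{dlt} if the generic point of each log canonical center lies in $Y^\snc$. The log canonical centers are then the irreducible components of the intersections of components of $D$, and we call them \emph{strata} \cite[Theorem 4.16]{Ko}.

A \emph{log Calabi--Yau compactification} of $X$ is a projective pair $(Y,D)$ with $Y\setminus D=X$ and $K_Y+D\sim 0$. A \emph{log symplectic form} on a pair $(Y,D)$ is a closed section of $\Omega^2_Y(\log D)$ over $Y^\snc$ which is everywhere non-degenerate on $T_Y(-\log D)$. Its top exterior power trivializes $K_Y+D$.

Finally, $(Y,D)$ is an \emph{orbifold snc pair} if $Y$ is the coarse space of a smooth separated Deligne--Mumford stack $\mathcal Y$, with trivial isotropy in codimension one, on which $D$ becomes an snc divisor $\mathcal D$. By Hartogs' theorem, a log symplectic form on such a pair extends to a non-degenerate section of $\Omega^2_{\mathcal Y}(\log\mathcal D)$ on all of $\mathcal Y$.

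\subsection{Main results}
\label{sec_intro_main}

Our first result, proved in \S\ref{sec_proof_A}, describes every $\QQ$-factorial dlt log Calabi--Yau compactification near every boundary point.

\begin{mainthm}\label{thm_A}
Let $X$ be a character variety of a connected reductive group. Then $X$ has a $\QQ$-factorial dlt log Calabi--Yau compactification, and every such compactification $(Y,D)$ has the following properties.
\begin{itemize}
\item[(i)] The Goldman form is a log symplectic form on $(Y,D)$.
\item[(ii)] Near a point lying on exactly $k$ components of $D$, the pair $(Y,D)$ is analytically isomorphic to
\[
\big(Z\times\CC^k,\ \{w_1\cdots w_k=0\}\big)/\Gamma,
\]
where $\Gamma$ is a finite subgroup of $(\CC^\star)^k$ which also acts on the germ $Z$, and $Z\times\CC^k$ is isomorphic to a germ of $X$.
\item[(iii)] In the generic case, $(Y,D)$ is an orbifold snc pair. If $X$ is smooth, then all its isotropy groups are abelian, and they are trivial over $X$.
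\end{itemize}
\end{mainthm}

The new content is in (ii) and (iii); see \S\ref{sec_related_comp} for the history of the existence statement. Our second result, proved in \S\ref{sec_proof_B}, gives a lower bound on the isotropy groups in (iii).

\begin{mainthm}\label{thm_B}
Let $g\geq 2$, and let $X$ and $e$ be as in one of the following cases.
\begin{itemize}
\item[(i)] $X$ is a generic $GL(n,\CC)$ character variety, and $e$ is the greatest common divisor of the multiplicities of all eigenvalues of $C_1,\dots,C_r$.
\item[(ii)] $X$ is a twisted $SL(n,\CC)$ character variety, and $e<n$ is a divisor of $n$.
\end{itemize}
Then every $\QQ$-factorial dlt log Calabi--Yau compactification of $X$ has a point whose isotropy group has order divisible by $e$.

In particular, the twisted $GL(n,\CC)$ character varieties with $n\geq 2$, and the twisted $SL(n,\CC)$ character varieties with $n$ composite, have no log Calabi--Yau compactification $(Y,D)$ with $Y$ smooth and $D$ snc.
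\end{mainthm}

Some assumption on the genus is needed, since for $g=1$ the twisted $GL(n,\CC)$ character variety is $(\CC^\star)^2$ \cite{HRV}.

Theorem \ref{thm_A} is an application of the following local result, which makes no reference to character varieties. It is stated more precisely, together with a normal form for $\omega$, as Theorem \ref{thm_local}.

\begin{mainthm}\label{thm_C}
Let $(Y,D)$ be a dlt pair with a log symplectic form, and assume that the components of $D$ are $\QQ$-Cartier. Then, near a point lying on exactly $k$ components of $D$, the pair is analytically isomorphic to $(Z\times\CC^k,\{w_1\cdots w_k=0\})/\Gamma$ for a finite subgroup $\Gamma\subset(\CC^\star)^k$. In particular, if $Y\setminus D$ has quotient singularities, then $(Y,D)$ is an orbifold snc pair.
\end{mainthm}

Thus, for log symplectic pairs with smooth interior, a $\QQ$-factorial dlt modification is already a crepant orbifold log resolution. Nothing similar holds for pairs which only carry a volume form; see Example \ref{ex_local}.

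The idea behind Theorem \ref{thm_C} is that dilation of the normal directions to a stratum $Z$ is a Hamiltonian flow. The Hamiltonian is built from primitives of the residues of $\omega$, which exist because $Z$ is klt. Vector fields on a singular space are hard to extend from a subvariety, but functions always extend. We obtain a vector field which contracts a neighborhood of $Z$ onto $Z$, and its flow produces the product structure.

For Theorem \ref{thm_B}, we use the principal $PGL(n,\CC)$-bundle $R\to X$. We show that it is trivial around the zero-dimensional strata, and non-trivial on a two-dimensional torus built from clock and shift matrices. That torus can only escape to infinity at an orbifold point.

\subsection{Outline of the paper}

In \S\ref{sec_comp}, we show that the Goldman form has logarithmic poles along every divisor, and we review how a filtration then yields a log symplectic compactification. In \S\ref{sec_statement}, we state the local structure theorem. We apply it in \S\ref{sec_proof_A}--\ref{sec_proof_B} to prove Theorems \ref{thm_A} and \ref{thm_B}. Its proof occupies \S\ref{sec_proof_local}, which is independent of the rest of the paper.

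\subsection{Related works and future directions}

\subsubsection{Compactifications of character varieties}
\label{sec_related_comp}

Whang \cite{Wh} constructed log Calabi--Yau compactifications for $SL(2,\CC)$ on punctured surfaces. Mauri--Mazzon--Stevenson \cite{MMS} constructed dlt ones in genus one, and Arg\"uz--Bousseau \cite{AB} proved the existence of log canonical ones for $SL(2,\CC)$ on all surfaces. Su \cite{Su} treated all reductive groups and all generic conjugacy class closures, after normalization. For closed surfaces, see also the work of Huang--Su \cite{HS} on dual complexes and the geometric $P=W$ conjecture.

We claim no novelty for the existence statement in Theorem \ref{thm_A}. The proof in \S\ref{sec_filtration} follows Su's method of Poisson filtrations, except that a $K_2$ computation replaces his use of a Hitchin fiber. The link between the Goldman form and $K_2$ is well known from Fock--Goncharov \cite{FG}. Theorem \ref{thm_A}(i) confirms the expectation of \cite[\S1.5.3]{AB}; the Goldman volume form already underlies Su's construction.

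\subsubsection{Singularities of Poisson varieties}

Theorem \ref{thm_C} was suggested by Namikawa's theorem that deformations of $\QQ$-factorial terminal projective symplectic varieties are locally trivial \cite{Na}, although our proof uses no deformation theory. Normal forms for log symplectic structures on snc pairs are studied in \cite{MPS}. The point here is that smoothness is a conclusion and not a hypothesis. The technique of proving splitting theorems with Euler-like vector fields is due, for manifolds, to Bursztyn--Lima--Meinrenken \cite{BLM}.

\subsubsection{Normal crossing compactifications}

Harder \cite{Ha} proved the curious hard Lefschetz property for a class of snc log symplectic pairs. By Theorem \ref{thm_B}, the twisted $GL(n,\CC)$ character varieties with $g,n\geq2$ are not interiors of such pairs, and by Theorem \ref{thm_A} they are interiors of their orbifold analogues. We do not obtain a complete classification of the character varieties with snc log Calabi--Yau compactifications. In particular, our obstruction says nothing about twisted $SL(p,\CC)$ character varieties with $p$ prime.

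\section{Log symplectic compactifications from filtrations}
\label{sec_comp}

Throughout this section, $X$ is a character variety of dimension $2m>0$. We recall the Goldman form in \S\ref{sec_goldman}, study its poles in \S\ref{sec_poles}, and construct a compactification in \S\ref{sec_filtration}.

\subsection{The Goldman form}
\label{sec_goldman}

Fix a closed embedding $G\subset SL(N,\CC)$. The form $\langle a,b\rangle=\tr(ab)$ is non-degenerate on the Lie algebra $\mathfrak g$. For $SL(n,\CC)$ we use the standard representation, and for $GL(n,\CC)$ we use $A\mapsto\diag(A,\det A^{-1})$.

Let $\pi$ be the fundamental group of the surface of genus $g$ with $r$ punctures, with peripheral elements $\gamma_1,\dots,\gamma_r$. Points of $R$ are homomorphisms $\rho:\pi\to G$ with $\rho(\gamma_i)=M_i$. We use the bar complex, in which $\partial[a|b]=[a]-[ab]+[b]$. Let $\mathfrak s=\sum_\nu n_\nu[a_\nu|b_\nu]$ be a chain representing the relative fundamental class, with $\partial\mathfrak s=\sum_i[\gamma_i]$.

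A tangent vector $\dot\rho$ to $R$ gives a cocycle $u=\dot\rho\rho^{-1}:\pi\to\mathfrak g$ for the adjoint action, and $u(\gamma_i)=\xi_i-\gamma_i\cdot\xi_i$ for some $\xi_i\in\mathfrak g$. The \emph{Goldman form} is the skew-symmetric cup product pairing on parabolic cohomology \cite{Go84,GHJW}:
\begin{equation}\label{eq_goldman}
\omega(u,u')=\sum_\nu n_\nu\langle u(a_\nu),a_\nu\cdot u'(b_\nu)\rangle+\sum_i\langle\xi_i,u'(\gamma_i)\rangle .
\end{equation}
We will use the following known facts.

\begin{proposition}\label{prop_known}
\leavevmode
\begin{itemize}
\item[(i)] The variety $X$ is normal and $\QQ$-factorial with canonical singularities, and $\omega$ is a symplectic form on $X_\reg$. In the generic case, $X$ has quotient singularities.
\item[(ii)] Identify $\operatorname{Hom}(\pi,G)$ with $G^b$, where $b=2g+r-1$. There is a bivector field on $G^b$, which is a linear combination with constant coefficients of products of left- and right-invariant vector fields, inducing a Poisson bracket on $\CC[G^b]^G$ for which the surjection $\CC[G^b]^G\to\CC[X]$ is Poisson.
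\end{itemize}
\end{proposition}

\begin{proof}
In the closed case, (i) is due to Shu \cite{Sh}. In the generic case, $G/Z(G)$ acts on $R$ with finite stabilizers, so $X$ is the coarse space of a smooth symplectic orbifold \cite{AMM,GHJW}. Symplectic quotient singularities are $\QQ$-factorial, Gorenstein and rational, hence canonical. For (ii), see \cite{FR} or \cite{AKM}.
\end{proof}

\subsection{Logarithmic poles}
\label{sec_poles}

\begin{definition}
A rational $p$-form on a variety is \emph{logarithmic} if, for every prime divisor $E$ on every smooth birational model $W$, it lies in $\Omega^p_W(\log E)$ at the generic point of $E$.
\end{definition}

\begin{proposition}\label{prop_log}
Over a finite extension $L$ of $\CC(X)$, the Goldman form is a finite sum of forms $d\log f\wedge d\log f'$ with $f,f'\in L^\star$. In particular, it is logarithmic.
\end{proposition}

\begin{proof}
Choose $S_i\in C_i$. Choose $L$ so that the generic point of $X$ lifts to a homomorphism $\rho:\pi\to G(L)$ with $M_i=K_iS_iK_i^{-1}$ for some $K_i\in G(L)$. For elements $a,b$ of the stable special linear group $SL(L)$, set
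\[
\tau[a|b]:=\tr\big(a^{-1}da\wedge db\,b^{-1}\big)\in\Omega^2_{L/\CC}.
\]
By the Leibniz rule, $\tau[ab|c]-\tau[b|c]$ and $\tau[a|bc]-\tau[a|b]$ are both equal to $\tr(a^{-1}da\wedge b\,dc\,c^{-1}b^{-1})$. Hence $\tau$ is a group cocycle, and it defines a homomorphism $H_2(SL(L),\ZZ)\to\Omega^2_{L/\CC}$, the Dennis trace.

Since $SL(N,\CC)$ is perfect, it carries a $2$-chain $\mathfrak s_0$ with $\partial\mathfrak s_0=\sum_i[S_i]$. As $K_iS_i=M_iK_i$, the chain
\[
\mathfrak z:=\rho_*\mathfrak s+\sum_i\big([K_i|S_i]-[M_i|K_i]\big)-\mathfrak s_0
\]
is a cycle. We claim that $\tau(\mathfrak z)=2\omega$. The terms $[K_i|S_i]$ and $\mathfrak s_0$ contribute zero, because constant matrices have zero differential. We evaluate the other terms on two tangent vectors, with cocycles $u,u'$, taking $\xi_i=\dot K_iK_i^{-1}$. The value of $\tau[\rho(a)|\rho(b)]$ is $\langle u(a),a\cdot u'(b)\rangle-\langle u'(a),a\cdot u(b)\rangle$. The value of $-\tau[M_i|K_i]$ is
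\[
\langle u'(\gamma_i),\gamma_i\cdot\xi_i\rangle-\langle u(\gamma_i),\gamma_i\cdot\xi_i'\rangle
=\langle\xi_i,u'(\gamma_i)\rangle-\langle\xi'_i,u(\gamma_i)\rangle ,
\]
where we used $\gamma_i\cdot\xi_i=\xi_i-u(\gamma_i)$. By \eqref{eq_goldman}, the total is $\omega(u,u')-\omega(u',u)$, which proves the claim.

The group $H_2(SL(L),\ZZ)=K_2(L)$ is generated by Steinberg symbols, that is, by the cycles $[a|b]-[b|a]$ with $a=\diag(f,f^{-1},1)$ and $b=\diag(f',1,f'^{-1})$ \cite[\S\S5, 8, 9]{Mi}. On such a cycle, $\tau$ equals $2\,d\log f\wedge d\log f'$. This proves the first assertion.

The second follows because being logarithmic can be tested after a finite extension. Indeed, if a divisor $E'$ lies over $E$, then $\Omega^1(\log E)$ pulls back to $\Omega^1(\log E')$ at the generic point of $E'$.
\end{proof}

\begin{corollary}\label{cor_automatic}
Every log Calabi--Yau compactification $(Y,D)$ of $X$ is log canonical, and $\omega$ is a log symplectic form on it.
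\end{corollary}

\begin{proof}
By Proposition \ref{prop_log}, $\omega$ is a section of $\Omega^2_Y(\log D)$ in codimension one, and hence over $Y^\snc$. So $\omega^m$ is a non-zero section of $\cO_Y(K_Y+D)\simeq\cO_Y$. Since $Y$ is projective, this section vanishes nowhere, and $\omega$ is log symplectic. Finally, $\omega^m$ has at most a simple pole along every divisor over $Y$, which means that $(Y,D)$ is log canonical.
\end{proof}

\subsection{Poisson filtrations}
\label{sec_filtration}

\begin{proposition}\label{prop_existence}
The variety $X$ has a $\QQ$-factorial dlt log Calabi--Yau compactification.
\end{proposition}

\begin{proof}
We follow the Poisson construction of \cite{Su}. Let $F_a\subset\CC[X]$ be the image of the $G$-invariant polynomials of degree at most $a$ in the entries of $b$ matrices of size $N$. The Rees algebra $S=\bigoplus_aF_at^a$ is finitely generated by Hilbert's theorem on invariants. Let $\overline S$ be its normalization. Then $Y=\Proj\overline S$ is a normal projective variety, and $X$ is the complement of the reduced divisor $D=\{t=0\}$.

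Invariant vector fields on $G$ are linear in the matrix entries. Hence $\{F_a,F_{a'}\}\subset F_{a+a'}$ by Proposition \ref{prop_known}(ii), and $S$ is a graded Poisson algebra in which $t$ is central. The bracket extends to $\overline S$ by \cite{Ka}. In characteristic zero, a derivation preserving an ideal preserves its minimal primes. Therefore $Y$ is a Poisson variety, and every component of $D$ is a Poisson subvariety.

It follows that $\omega^{-1}$ lies in $\bigwedge^2T_Y(-\log D)$ at the generic points of $D$. At these points $\omega$ lies in $\Omega_Y^2(\log D)$ by Proposition \ref{prop_log}, so it is non-degenerate there. Thus $\divi(\omega^m)=-D$, and $(Y,D)$ is a log Calabi--Yau compactification. It is log canonical by Corollary \ref{cor_automatic}.

By \cite[Lemma 3.9]{AB}, a $\QQ$-factorial variety with canonical singularities which has a log canonical log Calabi--Yau compactification also has a $\QQ$-factorial dlt one. This applies to $X$ by Proposition \ref{prop_known}(i).
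\end{proof}

\section{Singularities at infinity}
\label{sec_sing}

We state the local structure theorem in \S\ref{sec_statement}, postponing its proof to \S\ref{sec_proof_local}. We then deduce Theorem \ref{thm_A} in \S\ref{sec_proof_A} and Theorem \ref{thm_B} in \S\ref{sec_proof_B}.

\subsection{Statement of the local structure theorem}
\label{sec_statement}

The following theorem and its first corollary make up Theorem \ref{thm_C}.

\begin{theorem}\label{thm_local}
Let $(Y,D)$ be a dlt pair with a log symplectic form $\omega$. Let $y\in Y$, and assume that the components $D_1,\dots,D_k$ of $D$ through $y$ are $\QQ$-Cartier. Then there exist a normal analytic germ $(Z,o)$, a finite subgroup $\Gamma\subset(\CC^\star)^k$, and an action of $\Gamma$ on $(Z,o)$, such that the following hold.
\begin{itemize}
\item[(i)] The diagonal action of $\Gamma$ on $Z\times\CC^k$ is free in codimension one, and there is an isomorphism of analytic germs
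\[
(Y,y)\simeq\big(Z\times\CC^k,(o,0)\big)/\Gamma
\]
under which $D_i$ is the image of $\{w_i=0\}$.
\item[(ii)] The pullback of $\omega$ to $Z_\reg\times\CC^k$ is
\[
\sum_{i<j}c_{ij}\frac{dw_i}{w_i}\wedge\frac{dw_j}{w_j}+\sum_i\frac{dw_i}{w_i}\wedge dh_i+\omega_Z ,
\]
where $c_{ij}\in\CC$, the $h_i$ are holomorphic functions on $Z$, and $\omega_Z$ is a closed holomorphic $2$-form on $Z_\reg$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor_orbifold}
In Theorem \ref{thm_local}, the germ $Z\times\CC^k$ is isomorphic to a germ of $X:=Y\setminus D$. Assume moreover that all components of $D$ are $\QQ$-Cartier. If $X$ has quotient singularities, then $(Y,D)$ is an orbifold snc pair. If $X$ is smooth, then $Z$ is smooth and the isotropy group at $y$ is $\Gamma$.
\end{corollary}

\begin{proof}
The group $\Gamma$ acts freely on $(\CC^\star)^k$. So for small $w\in(\CC^\star)^k$, the germ of $Z\times\CC^k$ at $(o,w)$ is a germ of $X$. By translation, it is isomorphic to the germ at $(o,0)$.

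Suppose that this germ is a quotient singularity. Then $Z_\reg$ has finite local fundamental group. Let $Z'\to Z$ be the finite normal cover extending the universal cover of $Z_\reg$. The corresponding cover of $Z\times\CC^k$ is $Z'\times\CC^k$, and it is smooth \cite{Pr}. Hence $Z'$ is smooth. The map $Z'\times\CC^k\to(Y,y)$ is finite and \'etale in codimension one, so it is the canonical chart of a quotient singularity. In this chart, the $D_i$ are the coordinate hyperplanes $\{w_i=0\}$. The canonical smooth stack of $Y$ \cite[Proposition 2.8]{Vi} therefore has the required properties. If $X$ is smooth, then $Z'=Z$.
\end{proof}

\begin{example}\label{ex_local}
Let $\Gamma=\{\pm1\}$ act on $\CC^4$ by $(w,h,p,q)\mapsto(-w,h,-p,-q)$. The quotient, with the image of $\{w=0\}$ as boundary, is a dlt pair with smooth interior and log symplectic form $\frac{dw}{w}\wedge dh+dp\wedge dq$. So the group $\Gamma$ is needed. A volume form cannot replace the log symplectic form: if $D\subset\PP^4$ is a nodal quintic, then $(\PP^4,D)$ is a dlt log Calabi--Yau pair with smooth interior, and it is not an orbifold snc pair.
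\end{example}

The theorem also has content when $Y$ is smooth. The next statement may be compared with Pym's results on elliptic singularities of log symplectic manifolds \cite{Py}.

\begin{corollary}
Let $(Y,D)$ be a pair with a log symplectic form and with $Y$ smooth. If $D$ has rational singularities, then $D$ is smooth.
\end{corollary}

\begin{proof}
The divisor $D$ is Gorenstein and rational, hence canonical. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(Y,D)$ is plt, and hence dlt. Corollary \ref{cor_orbifold} applies, and the canonical stack of $Y$ is $Y$ itself. So $D$ is a normal snc divisor.
\end{proof}

\subsection{Orbifold compactifications of character varieties}
\label{sec_proof_A}

\begin{proof}[Proof of Theorem \ref{thm_A}]
We may assume that $\dim X>0$. Existence is Proposition \ref{prop_existence}. Let $(Y,D)$ be any $\QQ$-factorial dlt log Calabi--Yau compactification. Corollary \ref{cor_automatic} gives (i), so Theorem \ref{thm_local} applies at every point of $Y$. Together with Corollary \ref{cor_orbifold}, this gives (ii). In the generic case, $X$ has quotient singularities by Proposition \ref{prop_known}(i), so (iii) also follows from Corollary \ref{cor_orbifold}.
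\end{proof}

\begin{remark}
The same argument applies to any smooth variety with a logarithmic symplectic form. If such a variety has a log Calabi--Yau compactification, however singular, then it has an orbifold snc log symplectic one.
\end{remark}

\subsection{The obstruction to normal crossing compactifications}
\label{sec_proof_B}

In this section, $X$ and $e$ are as in Theorem \ref{thm_B}, $d=\dim X$, and $(Y,D)$ is a $\QQ$-factorial dlt log Calabi--Yau compactification of $X$. We may assume that $e>1$.

We recall some facts, from \cite{HLRV1,HLRV2} for $GL(n,\CC)$ and from \cite{Me} for $SL(n,\CC)$. The variety $R/\!/G$ is smooth and connected, so it equals $X$. Its $E$-polynomial is monic of degree $d$ and palindromic. The map $R\to X$ is a principal $PGL(n,\CC)$-bundle. We let
\[
\beta\in H^2(X,\mu_n)
\]
be the topological obstruction to lifting this bundle to $SL(n,\CC)$; compare the gerbes of Hausel--Thaddeus \cite{HT}. We also use that, for every field $\mathbb F\supset\CC$ and every $l\geq1$, each element of $SL(l,\mathbb F)$ is a commutator in $SL(l,\mathbb F)$ \cite{Th}.

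\subsubsection{Small tori and zero-dimensional strata}

Fix positive real numbers $\lambda_1,\dots,\lambda_p$ which are linearly independent over $\QQ$, and set
\[
T_\varepsilon:=\{z\in\CC^p\mid |z_i|=\varepsilon^{\lambda_i}\text{ for all }i\}.
\]
A non-zero convergent power series has a unique monomial $z^q$ minimizing $\lambda\cdot q$. So for every non-zero meromorphic germ $F$ at $0\in\CC^p$, there are unique $c\in\CC^\star$ and $q\in\ZZ^p$ with
\begin{equation}\label{eq_leading}
F=cz^q(1+o(1))\quad\text{uniformly on }T_\varepsilon\text{ as }\varepsilon\to0 .
\end{equation}
We put $v(F):=\lambda\cdot q$. Two consequences of \eqref{eq_leading} will be used. First, $T_\varepsilon$ avoids any given proper analytic subset when $\varepsilon$ is small. Second, the images of the $T_\varepsilon$ under a rational map to a projective variety converge to a single point, as one sees by dividing the homogeneous coordinates by one with smallest $v$.

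\begin{lemma}\label{lem_zero_strata}
Every stratum of $(Y,D)$ contains a zero-dimensional stratum.
\end{lemma}

\begin{proof}
All minimal strata of a projective dlt log Calabi--Yau pair have the same dimension \cite[Theorem 4.40]{Ko}, so it suffices to find one zero-dimensional stratum. The $E$-polynomial of $X$ has constant term $1$. Hence $W_0H^p_c(X,\QQ)\neq0$ for some $p$, and $p\geq d$ because $X$ is smooth and affine.

Let $D^{(j)}$ be the disjoint union of the strata of codimension $j$, with $D^{(0)}=Y$. There is a spectral sequence of mixed Hodge structures $H^i(D^{(j)},\QQ)\Rightarrow H^{i+j}_c(X,\QQ)$. By Theorem \ref{thm_A}, the strata are projective varieties with quotient singularities, so $H^i(D^{(j)},\QQ)$ is pure of weight $i$. Thus $W_0H^p_c(X,\QQ)$ is a subquotient of $H^0(D^{(p)},\QQ)$, and $D^{(p)}$ is not empty.
\end{proof}

\subsubsection{Vanishing of the obstruction class near the corners}

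\begin{lemma}\label{lem_corner}
Let $y$ be a zero-dimensional stratum, and let $\Delta^d$ be a small polydisc around $y$, whose coordinates $z_1,\dots,z_d$ are algebraic local equations of the components of $D$. Then $\beta$ vanishes on $\Delta^d\cap X=(\Delta^\star)^d$.
\end{lemma}

\begin{proof}
Let $X^\circ\subset X$ be the Zariski open set where $A_1$ has distinct eigenvalues and all entries of $B_1$ in an eigenbasis of $A_1$ are non-zero. It is not empty: since $g\geq2$, we may choose $A_1,B_1$ arbitrarily and solve the defining relation of $R$ for $A_2,B_2$. Let $X'\to X^\circ$ be the finite \'etale cover given by ordering the eigenvalues $\ell_1,\dots,\ell_n$ of $A_1$. A point of $X'$ has a unique representative with
\[
A_1=\diag(\ell_1,\dots,\ell_n),\qquad (B_1)_{1j}=1\quad\text{for }2\leq j\leq n .
\]
So the bundle $R\to X$ is trivial over $X'$. For small $\varepsilon$, the torus $T_\varepsilon$ lies in $X^\circ$ and is a deformation retract of $(\Delta^\star)^d$. It is therefore enough to lift $T_\varepsilon$ to $X'$. We do so by showing that the eigenvalues of $A_1$ have distinct absolute values on $T_\varepsilon$.

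Let $b_i=(B_1)_{ii}$, a unit on $X'$, and let $\Pi_i$ be the spectral projector of $A_1$ for $\ell_i$. By Goldman's description of twist flows \cite{Go86}, \cite[\S9]{AMM}, the Hamiltonian flow of $\log(\ell_i/\ell_j)$ replaces $B_1$ by $B_1\exp(\pm t(\Pi_i-\Pi_j))$ and fixes the other generators. Consequently,
\begin{equation}\label{eq_twist}
\{\log(\ell_i/\ell_j),\log b_i\}=\pm1\qquad\text{for }i\neq j .
\end{equation}

Let $\mathbb K$ be the field of Hahn series $\sum_{q\in\QQ^d}c_qz^q$ whose support is well ordered by $\lambda\cdot q$, with its valuation $v$. Taylor expansion at $y$ embeds $\CC(X)$ in $\mathbb K$. Since $\mathbb K$ is algebraically closed, the embedding extends to the function field of a component of $X'$. The derivations $\vartheta_a=z_a\partial/\partial z_a$ act termwise on $\mathbb K$. They satisfy $v(\vartheta_aF)\geq v(F)$, with strict inequality if $v(F)=0$. Since $\omega$ is log symplectic at $y$, we have
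\[
\{\log F,\log F'\}=\sum_{a,a'}p_{aa'}\,\frac{\vartheta_aF}{F}\,\frac{\vartheta_{a'}F'}{F'}
\]
with $p_{aa'}$ regular at $y$. If $v(F)=0$, the right-hand side has positive valuation. Comparing with \eqref{eq_twist}, we conclude that $v(\ell_i)\neq v(\ell_j)$ for $i\neq j$.

Order the eigenvalues so that $v(\ell_1)<\dots<v(\ell_n)$. The elementary symmetric functions $\sigma_j\in\CC[X]$ of the $\ell_i$ then satisfy $v(\sigma_j)=v(\ell_1)+\dots+v(\ell_j)$. Fix $s$ with $v(\ell_j)<s<v(\ell_{j+1})$. By \eqref{eq_leading}, for small $\varepsilon$ and at every point of $T_\varepsilon$, the term $\pm\sigma_j\ell^{n-j}$ dominates the characteristic polynomial of $A_1$ on the circle $|\ell|=\varepsilon^s$. By Rouch\'e's theorem, exactly $n-j$ eigenvalues lie inside this circle. This holds for every $1\leq j<n$, so the absolute values are distinct.
\end{proof}

\begin{lemma}\label{lem_killed}
Let $y\in Y$ have isotropy group $\Gamma$. Then $y$ has an analytic neighborhood $V$ such that $\beta|_{V\cap X}$ is annihilated by $|\Gamma|$.
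\end{lemma}

\begin{proof}
This is clear if $y\in X$. Otherwise, by Theorem \ref{thm_A} we may take $V=(Z\times\Delta^k)/\Gamma$, with $Z$ a $\Gamma$-invariant ball. Then $Z\times(\Delta^\star)^k\to V\cap X$ is a covering of degree $|\Gamma|$. By the transfer, it suffices to show that $\beta$ vanishes on this covering, or equivalently on a torus $\{x\}\times(S^1)^k$ with $x\in Z$ general.

Let $W$ be the stratum of codimension $k$ through $y$. Let $W^\circ\subset W\cap Y^\snc$ be the set of points lying on exactly $k$ components of $D$. Our torus maps to a small torus around $D$ in a transversal slice to $W$ at a point of $W^\circ$. As $W^\circ$ is connected, all such tori are homotopic in $X$. By Lemma \ref{lem_zero_strata}, one of them lies in a polydisc around a zero-dimensional stratum, and $\beta$ vanishes there by Lemma \ref{lem_corner}.
\end{proof}

\subsubsection{A torus on which the obstruction class survives}

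\begin{lemma}\label{lem_clock}
There is a $\mu_e^2$-invariant rational map $f:(\CC^\star)^2\dashrightarrow X$ such that, for all small $\varepsilon$, the pullback of $\beta$ to $T_\varepsilon/\mu_e^2$ has order $e$.
\end{lemma}

\begin{proof}
Write $n=le$, and view $n\times n$ matrices as $l\times l$ matrices of $e\times e$ blocks. Each class $C_i$ contains a matrix $M_i=M_i^0\otimes I_e$ with $M_i^0\in GL(l,\CC)$ diagonal. Set $M^0=\prod_iM_i^0$ and $\eta=\det M^0$. Then $\eta^e=1$, and genericity gives $\eta^j\neq1$ for $0<j<e$. So $\eta$ is a primitive $e$-th root of unity.

Choose clock and shift matrices $P,Q\in GL(e,\CC)$, with $P$ diagonal and $QP=\eta PQ$. For $(s,t)\in(\CC^\star)^2$, put $\mathsf p=sP$ and $\mathsf q=tQ$, so that $[\mathsf p,\mathsf q]=\eta^{-1}$. We define a point $\rho(s,t)\in R$ by taking the $M_i$ above, $A_j=B_j=1$ for $j>2$, and the following first two handles.

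For $G=GL(n,\CC)$, let $A_1=\diag(\mathsf p,1,\dots,1)$ and $B_1=\diag(\mathsf q,1,\dots,1)$. Then $[A_1,B_1]^{-1}(M^0)^{-1}$ is a constant element of $SL(l,\CC)$, and we write it as $[A_2,B_2]$ with $A_2,B_2\in SL(l,\CC)$.

For $G=SL(n,\CC)$, we have $l\geq2$. The rational functions of $\mathsf p$ form a field $\mathbb F=\CC(\mathsf p)$ of diagonal matrices, and elements of $SL(l,\mathbb F)$ have determinant $1$ as $n\times n$ matrices. Set
\[
h=\diag(\mathsf p^{-1},\mathsf p,1,\dots,1),\qquad h'=h^{-1}(M^0)^{-1},\qquad U=\diag(\mathsf q,1,\dots,1).
\]
The diagonal matrix $h'$ has determinant $\eta^{-1}$ over $\mathbb F$, and conjugation by $U$ multiplies its first entry by $\eta$. Thus $h$ and $Uh'U^{-1}$ lie in $SL(l,\mathbb F)$. Write $h=[A_1,B_1]$ and $Uh'U^{-1}=[A',B']$ in that group, and put $A_2=U^{-1}A'U$ and $B_2=U^{-1}B'U$.

In both cases the relation defining $R$ holds, and all blocks of $\rho(s,t)$ are rational expressions in $\mathsf p$ and $\mathsf q$. Letting $P$ and $Q$ act on every block, we get
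\[
\rho(\eta s,t)=Q\rho(s,t)Q^{-1},\qquad \rho(s,\eta t)=P^{-1}\rho(s,t)P .
\]
Hence $\rho$ induces a $\mu_e^2$-invariant rational map $f$ to $X$, and $\rho$ is defined on $T_\varepsilon$ for small $\varepsilon$. The same formulas identify the pullback of $R\to X$ to the torus $T_\varepsilon/\mu_e^2$ with the flat $PGL(n,\CC)$-bundle with holonomies $Q^{\pm1}$ and $P^{\pm1}$. The obstruction class of a flat bundle on a $2$-torus is the commutator of lifts of its two holonomies. Here it is $\eta^{\pm1}\in\mu_n$, which has order $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Let $f$ be as in Lemma \ref{lem_clock}. As $\varepsilon\to0$, the sets $f(T_\varepsilon)$ converge to a point $y\in Y$. Let $\Gamma$ be its isotropy group, and let $V$ be the neighborhood given by Lemma \ref{lem_killed}. For small $\varepsilon$ we have $f(T_\varepsilon)\subset V\cap X$. So $|\Gamma|$ annihilates a class of order $e$, and $e$ divides $|\Gamma|$.

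A log Calabi--Yau compactification with $Y$ smooth and $D$ snc is $\QQ$-factorial and dlt, and all its isotropy groups are trivial. It therefore cannot exist if $e>1$. For twisted character varieties, we have $e=n$ in case (i), and we can take $e>1$ in case (ii) when $n$ is composite.
\end{proof}

\section{Proof of the local structure theorem}
\label{sec_proof_local}

Let $(Y,D)$, $\omega$ and $y$ be as in Theorem \ref{thm_local}, with $k\geq1$. In \S\ref{sec_cover}, we pass to a cover on which the boundary components are Cartier. In \S\ref{sec_euler}, we use $\omega$ to construct a vector field which dilates the normal directions to the smallest stratum. We linearize this vector field in \S\ref{sec_linear} and conclude in \S\ref{sec_end}.

\subsection{Reduction to Cartier boundary components}
\label{sec_cover}

Shrinking $Y$ around $y$, we may assume that $D=D_1+\dots+D_k$, and that $ND_i=\divi(f_i)$ for some integer $N\geq1$ and regular functions $f_i$. Let $\wY$ be the normalization of
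\[
\{z_1^N=f_1,\ \dots,\ z_k^N=f_k\}\subset Y\times\CC^k .
\]
The group $\mu_N^k$ acts on $\wY$, scaling the $z_i$, with quotient $Y$. The map $\wY\to Y$ is \'etale over $Y^\snc$, since there each $f_i$ is locally a unit times an $N$-th power. Hence $\wD=\divi(z_1\cdots z_k)$ is reduced, and $\omega$ pulls back to a log symplectic form on $(\wY,\wD)$, again denoted by $\omega$. It extends to all of $\wY^\snc$, and is non-degenerate there, by Hartogs' theorem.

Choose a point $o\in\wY$ over $y$, and let $\Gamma\subset\mu_N^k$ be its stabilizer. Then $(Y,y)=(\wY,o)/\Gamma$ as analytic germs, and $\Gamma$ acts freely in codimension one. Let $Z\subset\wY$ be the subscheme defined by the ideal $I=(z_1,\dots,z_k)$.

\begin{lemma}\label{lem_stratum}
After shrinking $\wY$ around $o$, the scheme $Z$ is a normal variety of codimension $k$, and $(Z,\Delta_Z)$ is klt for some effective $\QQ$-divisor $\Delta_Z$. Moreover, $Z_\reg\subset\wY^\snc$.
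\end{lemma}

\begin{proof}
By \cite[Proposition 5.20]{KM} and its proof, $(\wY,\wD)$ is log canonical, and its log canonical centers map onto those of $(Y,D)$. So their generic points lie over $Y^\snc$, and $(\wY,\wD)$ is dlt. For a dlt pair, the log canonical centers are normal, and an intersection of log canonical centers is a union of log canonical centers \cite[Theorem 4.16]{Ko}. There is therefore a unique minimal center $Z_0$ through $o$. By adjunction \cite[Theorem 4.19]{Ko}, it is klt near $o$ for a suitable boundary.

Every irreducible component of $Z$ is a component of an intersection of components of $\wD$, so it is a log canonical center. Thus the components of $Z$ through $o$ all contain $Z_0$. At the generic point of $Z_0$, which lies over $Y^\snc$, the functions $z_1,\dots,z_k$ are part of a coordinate system and their product cuts out $\wD$. Hence $Z$ is smooth of codimension $k$ there, and equal to $Z_0$. So near $o$, the scheme $Z$ is generically reduced with support $Z_0$.

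The variety $\wY$ is Cohen--Macaulay \cite[Theorem 5.22]{KM}, and hence so is the complete intersection $Z$. It follows that $Z$ is reduced, so that $Z=Z_0$ near $o$. Finally, $Z$ is cut out by the regular sequence $z_1,\dots,z_k$. At a smooth point of $Z$, the variety $\wY$ is therefore smooth, and the $z_i$ are part of a coordinate system.
\end{proof}

From now on we work in a small analytic neighborhood of $o$, in which $Z_\reg$ is connected.

\subsection{A Hamiltonian Euler vector field}
\label{sec_euler}

Since $dz_i=z_i\,d\log z_i$, the ideal $I\cdot\Omega^\bullet_{\wY}(\log\wD)$ is preserved by the exterior derivative. Over $Z_\reg$, the quotient is the differential graded algebra
\[
\Omega^\bullet_{\wY}(\log\wD)|_{Z_\reg}=\textstyle\bigwedge^\bullet(e_1,\dots,e_k)\otimes\Omega^\bullet_{Z_\reg},
\]
where $e_i$ is the class of $d\log z_i$ and $de_i=0$. For a function $F$ on $\wY$, the class of $dF$ is $d(F|_Z)$.

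\begin{lemma}\label{lem_residues}
There are constants $c_{ij}$, holomorphic functions $h_i$ on $(Z,o)$, and a closed $2$-form $\omega_Z$ on $Z_\reg$, such that
\begin{equation}\label{eq_restricted}
\omega|_{Z_\reg}=\sum_{i<j}c_{ij}\,e_i\wedge e_j+\sum_ie_i\wedge dh_i+\omega_Z .
\end{equation}
\end{lemma}

\begin{proof}
We can uniquely write $\omega|_{Z_\reg}=\sum_{i<j}c_{ij}\,e_i\wedge e_j+\sum_ie_i\wedge\alpha_i+\omega_Z$, where $c_{ij}$, $\alpha_i$ and $\omega_Z$ are holomorphic forms on $Z_\reg$ of degrees $0$, $1$ and $2$. As $\omega$ is closed, each of these forms is closed. In particular, the $c_{ij}$ are constant.

By the Poincar\'e lemma of Greb--Kebekus--Peternell \cite[Theorem 5.4]{GKP}, a closed holomorphic $1$-form on the smooth locus of a klt pair is, near every point of the underlying variety, the differential of a holomorphic function. This applies to $Z$ by Lemma \ref{lem_stratum}, and gives $\alpha_i=dh_i$.
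\end{proof}

\begin{lemma}\label{lem_euler}
There is a $\Gamma$-invariant holomorphic vector field $E$ on $(\wY,o)$ which preserves $\omega$ and satisfies
\begin{equation}\label{eq_euler}
E(F)\in I\quad\text{for all }F\in\cO_{\wY,o},\qquad\frac{E(z_i)}{z_i}\in1+I\quad\text{for }1\leq i\leq k .
\end{equation}
\end{lemma}

\begin{proof}
Let $E_0$ be the section of $T_{\wY}(-\log\wD)|_{Z_\reg}$ which pairs to $1$ with every $e_i$ and annihilates $\Omega^1_{Z_\reg}$. By \eqref{eq_restricted},
\[
\iota_{E_0}\big(\omega|_{Z_\reg}\big)=\sum_{i<j}c_{ij}(e_j-e_i)+d(h_1+\dots+h_k).
\]
Extend $h_1+\dots+h_k$ to a holomorphic function $H$ on $(\wY,o)$, and consider the closed logarithmic $1$-form
\[
\theta:=\sum_{i<j}c_{ij}\Big(\frac{dz_j}{z_j}-\frac{dz_i}{z_i}\Big)+dH .
\]
Since $\omega$ is non-degenerate, there is a unique section $E$ of $T_{\wY}(-\log\wD)$ over $\wY^\snc$ with $\iota_E\omega=\theta$. It preserves $\omega$, because $\omega$ and $\theta$ are closed. Its restriction to $Z_\reg\subset\wY^\snc$ is $E_0$, again by non-degeneracy.

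The functions $E(F)$ and $E(z_i)/z_i$ are holomorphic on $\wY^\snc$, and they extend to $\wY$ by normality. Thus $E$ is a vector field on $(\wY,o)$. On $Z_\reg$, these functions equal $0$ and $1$ respectively. Since $I$ is radical by Lemma \ref{lem_stratum}, this gives \eqref{eq_euler}.

Finally, $\Gamma$ preserves $\omega$ and multiplies each $z_i$ by a constant. The average of $E$ over $\Gamma$ therefore has the same properties.
\end{proof}

\subsection{Linearization}
\label{sec_linear}

The next lemma adapts the linearization of Euler-like vector fields \cite{BLM} to singular spaces.

\begin{lemma}\label{lem_linear}
There is a $\Gamma$-equivariant isomorphism of germs
\[
(\varrho,w_1,\dots,w_k):(\wY,o)\longrightarrow\big(Z\times\CC^k,(o,0)\big)
\]
such that $\varrho|_Z$ is the identity, $w_i\in z_i(1+I)$, and $E$ corresponds to $\sum_iw_i\,\partial/\partial w_i$.
\end{lemma}

\begin{proof}
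Embed $(\wY,o)$ in $(\CC^s\times\CC^k,0)$, with coordinates $(x,z)$ in which $z_1,\dots,z_k$ are the given functions. By \eqref{eq_euler}, $E$ is the restriction of an ambient vector field
\[
\widehat E=\sum_jb_j\frac{\partial}{\partial x_j}+\sum_i(1+a_i)z_i\frac{\partial}{\partial z_i},
\]
where the holomorphic functions $a_i$ and $b_j$ vanish on $\{z=0\}$. This vector field preserves the ideal of $\wY$, so its flow preserves $\wY$.

Choose a polydisc on which $|a_i|\leq\frac12$ and $|a_i|,|b_j|\leq C\|z\|$, where $\|\cdot\|$ is the maximum norm. Let $(x(t),z(t))$, for $t\geq0$, be the trajectory of $-\widehat E$ starting at $(x,z)$. As long as it stays in the polydisc, we have
\[
\|z(t)\|\leq e^{-t/2}\|z\|,\qquad\|x(t)-x\|\leq2C\|z\| .
\]
So trajectories starting near the origin exist for all $t\geq0$, and the limits
\begin{align*}
\varrho_j&:=\lim_{t\to\infty}x_j(t)=x_j-\int_0^\infty b_j(x(t),z(t))\,dt,\\
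w_i&:=\lim_{t\to\infty}e^tz_i(t)=z_i\exp\Big(-\int_0^\infty a_i(x(t),z(t))\,dt\Big)
\end{align*}
are uniform. They are holomorphic functions of $(x,z)$, and both integrals vanish on $\{z=0\}$. The Jacobian matrix of $(\varrho,w)$ at the origin is therefore unipotent, and $(\varrho,w)$ is a coordinate system on the ambient germ. By construction, $\widehat E(\varrho_j)=0$ and $\widehat E(w_i)=w_i$.

A trajectory starting on $\wY$ stays on $\wY$ and converges to $(\varrho,0)$, which must lie in $\wY\cap\{z=0\}=Z$. Hence $(\varrho,w)$ embeds $\wY$ as a closed analytic subgerm of $Z\times\CC^k$. The latter germ is normal, hence reduced and irreducible, and it has the same dimension as $\wY$. So the embedding is an isomorphism.

On $\wY$, the maps $\varrho$ and $w_i$ depend only on the flow of $E$ and on the $z_i$. Since $E$ is $\Gamma$-invariant, $\varrho$ is equivariant, and $\Gamma$ acts on $w_i$ by the same character as on $z_i$.
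\end{proof}

\subsection{End of the proof of the local structure theorem}
\label{sec_end}

We have $(Y,y)=(\wY,o)/\Gamma$ by \S\ref{sec_cover}, and the preimage of $D_i$ is $\{z_i=0\}=\{w_i=0\}$. So Lemma \ref{lem_linear} gives conclusion (i) of Theorem \ref{thm_local}.

For (ii), choose local coordinates $x_j$ on $Z_\reg$, and expand $\omega$ on $Z_\reg\times\CC^k$ in the frame formed by the $dx_j$ and the $d\log w_i$. Both this frame and $\omega$ are invariant under $E=\sum_iw_i\,\partial/\partial w_i$. The coefficients are thus holomorphic functions annihilated by $E$, and such functions do not depend on $w$. Hence $\omega$ is determined by its restriction to $Z_\reg\times\{0\}$. Since $w_i/z_i=1$ on $Z$, the form $d\log w_i$ restricts to $e_i$. Formula \eqref{eq_restricted} now gives (ii), and Theorem \ref{thm_local} is proved. \qed

\end{document}
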